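\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title[A short proof of blow-up suppression by the Poiseuille flow]
{A short proof of blow-up suppression by the Poiseuille flow for the
multi-species Patlak-Keller-Segel-Navier-Stokes system in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Wang proved that a strong Poiseuille flow $(A(1-y^2),0)$ prevents
blow-up, for cell masses of any size, in the two-species parabolic-elliptic
Patlak-Keller-Segel-Navier-Stokes system on $\T\times(-1,1)$ with the
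Navier-slip condition. We give an elementary proof of this theorem that treats
Dirichlet and Neumann conditions on the densities together. It uses no
resolvent, semigroup or enhanced dissipation estimate. The fluid is controlled
by its enstrophy identity. Each density is controlled by testing its equation
against a sheared copy of itself and bounding a Fresnel integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\T\times\I$, where $\T=\mathbb{R}/2\pi\mathbb{Z}$ and $\I=(-1,1)$.
The subject of this paper is the Patlak-Keller-Segel-Navier-Stokes (PKS-NS)
system
\begin{equation}\label{orig}
\begin{cases}
\partial_tn_j+v\cdot\nabla n_j=\Delta n_j-\chi_j\nabla\cdot(n_j\nabla c),
 \qquad j=1,2,\\
-\Delta c+c=n_1+n_2,\\
\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+(0,n_1+n_2),\qquad \nabla\cdot v=0,
\end{cases}
\end{equation}
in $\Omega$. Two species of cells, with densities $n_1,n_2$ and sensitivities
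$\chi_1,\chi_2$, produce a chemical of concentration $c$. They are carried by a
fluid with velocity $v$ and pressure $P$, and they act on it by buoyancy.

Without the fluid, the model goes back to Patlak \cite{Patlak} and Keller-Segel
\cite{KS}. For the classical one-species equation in the plane, solutions are
global exactly when the mass does not exceed $8\pi$; see Wei \cite{Wei18}. Mass
conditions for several species were found by Espejo-Vilches-Conca \cite{EVC} and
He-Tadmor \cite{HT}.

A strong flow can remove the restriction on the mass. Kiselev-Xu \cite{KX} showed
this for relaxation enhancing flows, Bedrossian-He \cite{BH} for shear flows, and
Iyer-Xu-Zlato\v{s} \cite{IXZ} for flows with small dissipation time. For the
coupled system, Zeng-Zhang-Zi \cite{ZZZ} treated the Couette flow and
Li-Xiang-Xu \cite{LXX} the Poiseuille flow, both in $\T\times\mathbb{R}$.
Cui-Wang \cite{CW} treated the Poiseuille flow in $\Omega$. Recently
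Chen-Cui-Wang-Zhang \cite{CCWZ} obtained a large data result for the fully
parabolic system, and L.~Wang \cite{Wang} studied the Taylor-Couette flow outside
a disk. These works on the coupled system all rely on enhanced dissipation. We
show that the theorem of \cite{CW} can be proved without it.

Put $U(y)=1-y^2$ and $v=(AU,0)+u$. The perturbation $u=(u^1,u^2)$ obeys the
Navier-slip condition $u^2=\partial_yu^1=0$ at $y=\pm1$. The mean of $u^1$ over
$\Omega$ is conserved, and a Galilean change of frame makes it zero. Let
$\omega=\partial_yu^1-\partial_xu^2$. With $At$ as the new time variable,
\eqref{orig} takes the form studied in \cite{CW}:
\begin{equation}\label{sys}
\begin{cases}
\partial_tn_j+U\partial_xn_j
 =\frac1A\nabla\cdot\big(\nabla n_j-n_ju-\chi_jn_j\nabla c\big),\qquad j=1,2,\\
-\Delta c+c=n_1+n_2,\\
\partial_t\omega+U\partial_x\omega+2\partial_x\Phi
 =\frac1A\big(\Delta\omega-\nabla\cdot(\omega u)-\partial_x(n_1+n_2)\big),\\
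\Delta\Phi=\omega,\qquad u=(\partial_y\Phi,-\partial_x\Phi),\qquad
\omega|_{y=\pm1}=\Phi|_{y=\pm1}=0 .
\end{cases}
\end{equation}
We write $n=(n_1,n_2)$ and measure the initial data by
\[
M=\|n_{1,\ini}\|_{L^1}+\|n_{2,\ini}\|_{L^1},\qquad
N=1+M^2+\|n_{\ini}\|_{L^2}+\|\omega_{\ini}\|_{L^2}.
\]

\begin{theorem}\label{thmD}
Let $\chi_1,\chi_2\in\mathbb{R}$, and impose $n_1=n_2=c=0$ at $y=\pm1$. There is
a constant $C_*$, depending only on $\chi_1$ and $\chi_2$, with the following
property. If $n_{1,\ini},n_{2,\ini}\in L^1\cap L^\infty(\Omega)$,
$u_{\ini}\in H^1(\Omega)$ and
\[
A\geq C_*N^7,
\]
then \eqref{sys} has a unique global solution. For all $t\geq0$ and $j=1,2$,
\[
\|n(t)\|_{L^2}+\|\omega(t)\|_{L^2}\leq C_*N,\qquad
\|n_j(t)\|_{L^\infty}\leq2\|n_{j,\ini}\|_{L^\infty}+C_*N^2 .
\]
\end{theorem}

\begin{remark}
The number $N$ is bounded in terms of $\|n_{j,\ini}\|_{L^1\cap L^\infty}$ and
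$\|u_{\ini}\|_{H^1}$, so Theorem \ref{thmD} contains \cite[Theorem 1.1]{CW}. The
densities may change sign, and nonnegative densities stay nonnegative.
\end{remark}

\begin{remark}
The only earlier proof that we know is the one in \cite{CW}. It establishes a
resolvent estimate for $-\frac1A\Delta+U\partial_x$ and converts it into
time-space estimates through Wei's Gearhart-Pr\"uss type theorem \cite{Wei21}.
It takes the corresponding estimates for the linearized Navier-Stokes operator
from Ding-Lin \cite{DL}. It then closes a bootstrap that couples the zero modes,
the non-zero modes and a Moser iteration. None of these steps is used here. The
price is that we do not recover the decay rate of the non-zero modes, which is an
intermediate estimate in \cite{CW} and is not part of the theorems there.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Kiselev-Xu \cite{KX}, following
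Constantin-Kiselev-Ryzhik-Zlato\v{s} \cite{CKRZ}, compare the solution with pure
transport near the first time at which its $L^2$ norm reaches a given level.
Their argument is the closest to ours, although it covers neither shear flows nor
a coupled fluid. The use of the mass to control the one-dimensional $x$-average
comes from \cite{BH}. Related splittings of the $L^2$ norm appear in
Hu-Kiselev-Yao \cite{HKY} and Kiselev-Sarsam \cite{KSa}. The bound for the
non-zero modes in Lemma \ref{mix} is the usual stationary phase estimate; compare
\cite[Theorem A.1]{BCZ}. The cancellation in the enstrophy identity is classical
for the Poiseuille flow; see \cite{CEW}. Vorticity bounds uniform in $A$, under
an $L^2$ hypothesis on the density, are also used in \cite{Wang}. Our
contribution is to join these ingredients by the duality argument of Lemma
\ref{dual}, which turns out to be enough for the coupled problem.
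\end{remark}

The proof covers no-flux walls at the same time, which gives
\cite[Theorem 1.2]{CW}.

\begin{theorem}\label{thmN}
Theorem \ref{thmD} also holds with the conditions
$\partial_yn_1=\partial_yn_2=\partial_yc=0$ at $y=\pm1$.
\end{theorem}

Section \ref{sec:method} reduces both theorems to Proposition \ref{prop}. Section
\ref{sec:mix} proves two lemmas about the shear, and Section \ref{sec:apriori}
contains the energy estimates and the local theory. They are combined in Section
\ref{sec:proof}.

\medskip
\noindent\textbf{Notations}:
\begin{itemize}
\item Constants $C$ depend only on $\chi_1$ and $\chi_2$. Norms are taken over
$\Omega$ unless another set is shown, and $\langle\cdot,\cdot\rangle$ is the
inner product of $L^2(\Omega)$. We abbreviate $L^q(0,T;L^p)$ to $L^qL^p$.
\item $V=H^1_0(\Omega)$ in the Dirichlet case and $V=H^1(\Omega)$ in the Neumann
case. In both cases $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$.
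\item $\hat f_k(y)=\frac1{2\pi}\int_\T f(x,y)e^{-ikx}\,dx$ for $k\in\mathbb{Z}$.
\item $S_tg(x,y)=g(x-tU(y),y)$ is the transport of $g$ by the Poiseuille flow.
\item The drift and the flux of the $j$-th species are
\[
b_j=u+\chi_j\nabla c,\qquad F_j=\nabla n_j-n_jb_j .
\]
\end{itemize}

\section{Methodology}\label{sec:method}

A solution on $[0,T]$ is a triple $(n_1,n_2,\omega)$ in the energy space
\[
Y_T=C\big([0,T];L^2(\Omega)^3\big)\cap L^2\big(0,T;V\times V\times H^1_0\big)
\]
that satisfies \eqref{sys} in the usual variational sense. Thus the vorticity
equation is tested against $H_0^1$, and $(f,F)=(n_j,F_j)$ satisfies
\begin{equation}\label{weak}
\langle\partial_tf,\psi\rangle+\langle U\partial_xf,\psi\rangle
=-\frac1A\langle F,\nabla\psi\rangle\qquad\text{for all }\psi\in V
\text{ and a.e. }t.
\end{equation}
By \eqref{lady} and \eqref{ell} below, the fluxes belong to $L^2L^2$. Hence
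$\partial_tn_j\in L^2(0,T;V')$ and $\partial_t\omega\in L^2(0,T;H^{-1})$, and the
standard product and chain rules in time apply. In particular, we may test with
$\psi=\beta'(n_j)$ whenever $\beta'$ is Lipschitz and $\beta'(0)=0$. The shear
term then vanishes, because $\int_\Omega U\partial_x\beta(n_j)=0$.

\begin{proposition}\label{prop}
There is a constant $K\geq2$, depending only on $\chi_1$ and $\chi_2$, such that
the following holds for either boundary condition. Suppose that
\begin{equation}\label{par}
R=KN,\qquad A\geq K^3R^7 .
\end{equation}
Then every solution on $[0,T]$ with data as in Theorem \ref{thmD} satisfies, for
$0\leq t\leq T$,
\[
\|n(t)\|_{L^2}\leq R,\qquad\|\omega(t)\|_{L^2}\leq R,\qquad
\|n_j(t)\|_{L^\infty}\leq2\|n_{j,\ini}\|_{L^\infty}+CR^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thmD} and \ref{thmN}]
Condition \eqref{par} says that $A\geq K^{10}N^7$. By Lemma \ref{local}, a unique
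solution exists locally and can be continued as long as $(n,\omega)$ stays
bounded in $L^2$. Proposition \ref{prop} provides this bound, together with the
stated estimates.
\end{proof}

Here is the idea behind the proposition. Suppose that $\|n\|_{L^2}$ reaches $R$
for the first time. By the energy inequality, there are two slightly earlier
times $s<t$, about $\tau=KR^2$ apart, at which $\|n\|_{L^2}\approx R$ and
$\|n\|_{H^1}\leq CR^2$. For large $A$ the evolution from $s$ to $t$ is nearly
pure transport, so $\langle n(t),S_{t-s}n(s)\rangle\approx R^2$. On the other
hand, the shear decorrelates everything except the $x$-averages, and these
contribute only $O(MR^{3/2})$. The two statements conflict when $R\gg M^2$.

\section{Mixing estimates}\label{sec:mix}

\subsection{Decay of correlations}

\begin{lemma}\label{mix}
For real $f,g\in H^1(\Omega)$ and $t>0$,
\[
|\langle f,S_tg\rangle|\leq C\|f\|_{L^1}\|g\|_{L^2}^{1/2}\|g\|_{H^1}^{1/2}
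+Ct^{-1/2}\big(\|f\|_{L^2}\|g\|_{H^1}+\|f\|_{H^1}\|g\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Put $h_k=\hat f_k\overline{\hat g_k}$. Parseval's identity in $x$ gives
\[
\langle f,S_tg\rangle
=2\pi\sum_{k\in\mathbb{Z}}e^{ikt}\int_{-1}^1e^{-ikty^2}h_k(y)\,dy .
\]
We use the embedding $\|h\|_{L^\infty(\I)}\leq C\|h\|_{W^{1,1}(\I)}$ twice. The
term $k=0$ is at most $\|f\|_{L^1}\|\hat g_0\|_{L^\infty(\I)}$ in absolute value,
and the embedding with $h=\hat g_0^{\,2}$ gives
$\|\hat g_0\|_{L^\infty(\I)}^2\leq C\|g\|_{L^2}\|g\|_{H^1}$.

For $k\neq0$, let $P_k(y)=\int_0^ye^{-iktz^2}dz$. The Fresnel integral
$\int_0^ye^{iz^2}dz$ is bounded for $y\in\mathbb{R}$, so
$|P_k|\leq C|kt|^{-1/2}\leq Ct^{-1/2}$ by scaling. Therefore
\[
\Big|\int_{-1}^1e^{-ikty^2}h_k\,dy\Big|
=\Big|\big[P_kh_k\big]_{-1}^1-\int_{-1}^1P_kh_k'\,dy\Big|
\leq Ct^{-1/2}\|h_k\|_{W^{1,1}(\I)} .
\]
Finally, the Cauchy-Schwarz inequality in $y$ and $k$ gives
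\[
\sum_k\|h_k\|_{W^{1,1}(\I)}
\leq C\big(\|f\|_{L^2}\|g\|_{H^1}+\|f\|_{H^1}\|g\|_{L^2}\big).\qedhere
\]
\end{proof}

\subsection{Testing along the flow}

\begin{lemma}\label{dual}
Let $f\in C([s,t];L^2)\cap L^2(s,t;V)$ satisfy \eqref{weak} with
$F\in L^2(s,t;L^2)$, and suppose that $f(s)\in V$. Then
\[
\|f(s)\|_{L^2}^2\leq\langle f(t),S_{t-s}f(s)\rangle
+\frac{1+2(t-s)}{A}\,\|\nabla f(s)\|_{L^2}\int_s^t\|F(r)\|_{L^2}\,dr .
\]
\end{lemma}

\begin{proof}
The shear preserves area and maps each wall to itself, so $S_r$ is an isometry of
$L^2$ and maps $V$ to $V$. Since $\partial_xS_rg=S_r\partial_xg$ and
$\partial_yS_rg=S_r(\partial_yg+2ry\,\partial_xg)$, we have
\begin{equation}\label{grad}
\|\nabla S_rg\|_{L^2}\leq(1+2r)\|\nabla g\|_{L^2},\qquad r\geq0 .
\end{equation}
Let $\psi(r)=S_{r-s}f(s)$. Then $\psi\in L^\infty(s,t;V)$ and
$\partial_r\psi=-U\partial_x\psi\in L^\infty(s,t;L^2)$. By \eqref{weak},
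\[
\frac{d}{dr}\langle f,\psi\rangle
=-\langle U\partial_xf,\psi\rangle-\langle f,U\partial_x\psi\rangle
-\frac1A\langle F,\nabla\psi\rangle
=-\frac1A\langle F,\nabla\psi\rangle .
\]
Integrate over $[s,t]$ and apply \eqref{grad}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section $A\geq1$ is arbitrary.

\subsection{Elliptic and transport term estimates}
We use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|f\|_{L^4}^2\leq C\|f\|_{L^2}\|f\|_{H^1},\qquad f\in H^1(\Omega),
\end{equation}
and the $H^2$ estimates for the Dirichlet and Neumann problems, which give
\begin{equation}\label{ell}
\|\nabla c\|_{L^4}+\|c\|_{H^2}\leq C\|n\|_{L^2},\qquad
\|u\|_{L^4}+\|\Phi\|_{H^2}\leq C\|\omega\|_{L^2}.
\end{equation}
Since $\nabla\cdot b_j=\chi_j\Delta c$, for every $f\in V$ and every constant
$\lambda\geq0$ we have
\begin{equation}\label{drift}
\begin{aligned}
\int_\Omega(f+\lambda)\,b_j\cdot\nabla f
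&=-\chi_j\int_\Omega\Big(\frac{f^2}2+\lambda f\Big)\Delta c\\
&\leq C\|n\|_{L^2}\|f\|_{L^2}\big(\|f\|_{H^1}+\lambda\big).
\end{aligned}
\end{equation}
There is no boundary term: $f$ vanishes on the walls in the Dirichlet case, and
$b_j$ is tangent to them in the Neumann case.

\subsection{Energy estimates}

\begin{lemma}\label{energy}
Let $R\geq\max\{1,\|\omega_{\ini}\|_{L^2}\}$, and consider a solution with
$\|n(t)\|_{L^2}\leq R$ on $[0,T]$. Then, for every $t\in[0,T]$,
\begin{equation}\label{mass}
\|n_j(t)\|_{L^1}\leq M,\qquad\|\omega(t)\|_{L^2}\leq R,
\end{equation}
and, for almost every $t\in[0,T]$,
\begin{gather}
\|F_j\|_{L^2}\leq CR\|n\|_{H^1},\label{flux}\\
A\frac{d}{dt}\|n\|_{L^2}^2+\|n\|_{H^1}^2\leq CR^4 .\label{en}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Mass.} The function $\beta(r)=(r^2+\varepsilon^2)^{1/2}$ is convex and
satisfies $r^2\beta''(r)\leq\varepsilon$. Testing \eqref{weak} with $\beta'(n_j)$
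gives
\[
A\frac{d}{dt}\int_\Omega\beta(n_j)
=\int_\Omega\beta''(n_j)\big(n_jb_j\cdot\nabla n_j-|\nabla n_j|^2\big)
\leq\frac\varepsilon4\|b_j\|_{L^2}^2 .
\]
Integrating in time and letting $\varepsilon\to0$, we get
$\|n_j(t)\|_{L^1}\leq\|n_{j,\ini}\|_{L^1}$. The same computation with
$\beta(\min\{r,0\})$ shows that nonnegative data stay nonnegative.

\emph{Vorticity.} Test the vorticity equation with $\omega$. The two transport
terms vanish. The nonlocal term vanishes too, because $\partial_x\Phi\in H_0^1$
and so
\[
\langle\partial_x\Phi,\omega\rangle=\langle\partial_x\Phi,\Delta\Phi\rangle
=-\langle\partial_x\nabla\Phi,\nabla\Phi\rangle=0 .
\]
What remains is
\[
\frac A2\frac{d}{dt}\|\omega\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2
=\langle n_1+n_2,\partial_x\omega\rangle\leq R^2+\|\partial_x\omega\|_{L^2}^2 .
\]
Poincar\'e's inequality on $\I$ gives
$\|\omega\|_{L^2}\leq\|\partial_y\omega\|_{L^2}$. Hence
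$\frac A2\frac{d}{dt}\|\omega\|_{L^2}^2\leq R^2-\|\omega\|_{L^2}^2$, and
$\|\omega\|_{L^2}$ cannot exceed $R$.

\emph{Flux.} By \eqref{ell} we now have $\|b_j\|_{L^4}\leq CR$. Thus
$\|n_jb_j\|_{L^2}\leq CR\|n_j\|_{L^4}$, and \eqref{flux} follows from
\eqref{lady}.

\emph{Density.} Test \eqref{weak} with $n_j$, use \eqref{drift} with $f=n_j$ and
$\lambda=0$, and sum over $j$. After adding $\|n\|_{L^2}^2\leq R^2$, we obtain
\[
\frac A2\frac{d}{dt}\|n\|_{L^2}^2+\|n\|_{H^1}^2\leq R^2+CR^2\|n\|_{H^1}.
\]
Young's inequality gives \eqref{en}.
\end{proof}

\subsection{Local well-posedness}
The following lemma is routine, and we include its proof for completeness.

\begin{lemma}\label{local}
For $(n_{\ini},\omega_{\ini})\in L^2$, the system \eqref{sys} has a solution on
an interval $[0,T]$, where $T>0$ depends only on $A$, $\chi_1$, $\chi_2$ and an
upper bound for the $L^2$ norm of the data. Solutions are unique on any interval.
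\end{lemma}

\begin{proof}
For $z=(n_1,n_2,\omega)$, the system reads
$\partial_tz-\frac1A\Delta z=-\nabla\cdot G(z)$, where
\[
G_j=(Un_j,0)+\tfrac1An_jb_j\quad(j=1,2),\qquad
G_3=\big(U\omega+2\Phi+\tfrac1A(n_1+n_2),0\big)+\tfrac1A\omega u .
\]
Let $T\leq1$. For a given $G\in L^2L^2$, this linear heat equation has a unique
variational solution, and
$\|z\|_{Y_T}\leq C_A(\|z_{\ini}\|_{L^2}+\|G\|_{L^2L^2})$ with $C_A$ depending
only on $A$; see \cite[Chapter 3]{LM}.

By \eqref{ell}, $G(z)$ is the sum of a bounded linear map on $L^2$ and a term
$B(z,z)$, where $B$ is bilinear and
$\|B(z,\tilde z)\|_{L^2}\leq C\|z\|_{L^2}\|\tilde z\|_{L^4}$. By \eqref{lady},
$\|z\|_{L^2L^4}\leq T^{1/4}\|z\|_{L^4L^4}\leq CT^{1/4}\|z\|_{Y_T}$. Hence
\[
\|G(z)-G(\tilde z)\|_{L^2L^2}
\leq CT^{1/4}\big(1+\|z\|_{Y_T}+\|\tilde z\|_{Y_T}\big)\|z-\tilde z\|_{Y_T}.
\]
For small $T$, the contraction principle applies in the ball of $Y_T$ of radius
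$1+C_A\|z_{\ini}\|_{L^2}$. The same estimate on successive short intervals gives
uniqueness.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:proof}

\begin{lemma}\label{L2}
If $K$ is large enough in terms of $\chi_1,\chi_2$ and \eqref{par} holds, then
$\|n(t)\|_{L^2}<R$ on $[0,T]$.
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $K$. Put $\tau=KR^2$. By \eqref{par},
\begin{equation}\label{small}
\frac{\tau R^4}{A}\leq\frac1{K^2},\qquad
MR^{3/2}+\frac{R^3}{\sqrt\tau}+\frac{\tau^2R^5}{A}\leq\frac{3R^2}{\sqrt K}.
\end{equation}
We have $\|n(0)\|_{L^2}\leq R/2$. Suppose that the lemma fails, and let $t_*$ be
the first time at which $\|n(t_*)\|_{L^2}=R$. Lemma \ref{energy} applies on
$[0,t_*]$. Integrating \eqref{en} from $s\in[0,t_*]$ to $t_*$ gives
\begin{equation}\label{back}
\big(R^2-\|n(s)\|_{L^2}^2\big)+\frac1A\int_s^{t_*}\|n\|_{H^1}^2\,dr
\leq\frac{CR^4(t_*-s)}A ,
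\end{equation}
and both terms on the left are nonnegative. If $t_*-s\leq3\tau$, the right side
is at most $CK^{-2}$. So, for large $K$,
\begin{equation}\label{low}
\|n(s)\|_{L^2}^2\geq R^2/2\qquad
\text{whenever } s\in[0,t_*]\text{ and }t_*-s\leq3\tau .
\end{equation}
This lower bound is false at $s=0$, and therefore $t_*>3\tau$. Taking
$s=t_*-3\tau$ in \eqref{back}, we find
\[
\int_{t_*-3\tau}^{t_*}\|n\|_{H^1}^2\,dr\leq C\tau R^4 .
\]
Consequently there are times $s\in[t_*-3\tau,t_*-2\tau]$ and
$t\in[t_*-\tau,t_*]$ at which $n_1,n_2\in V$ and
\[
\|n(s)\|_{H^1}+\|n(t)\|_{H^1}\leq CR^2 .
\]
They satisfy $\tau\leq t-s\leq3\tau$. Moreover, \eqref{flux} and the
Cauchy-Schwarz inequality give $\int_s^t\|F_j\|_{L^2}\,dr\leq C\tau R^3$.

Now apply \eqref{low}, Lemma \ref{dual}, Lemma \ref{mix} with the mass bound in
\eqref{mass}, and \eqref{small}, in this order:
\begin{align*}
\frac{R^2}2\leq\|n(s)\|_{L^2}^2
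&\leq\sum_{j=1}^2\langle n_j(t),S_{t-s}n_j(s)\rangle
 +\frac{C\tau}{A}\cdot R^2\cdot\tau R^3\\
&\leq C\Big(MR^{3/2}+\frac{R^3}{\sqrt\tau}+\frac{\tau^2R^5}A\Big)
\leq\frac{CR^2}{\sqrt K}.
\end{align*}
This is impossible when $K$ is large.
\end{proof}

Lemmas \ref{L2} and \ref{energy} give the two $L^2$ bounds of Proposition
\ref{prop}, and these already imply global existence. The pointwise bound follows
from them by the truncation method of De Giorgi and Stampacchia \cite{St}, with
no further condition on $A$.

\begin{lemma}\label{Linf}
If $R\geq1$ and $\|n(t)\|_{L^2}\leq R$ on $[0,T]$, then
$\|n_j(t)\|_{L^\infty}\leq2\|n_{j,\ini}\|_{L^\infty}+CR^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $f=n_j$ or $f=-n_j$. For $\lambda\geq\max\{R^2,\|n_{j,\ini}\|_{L^\infty}\}$,
put
\[
w=(f-\lambda)_+,\qquad
a(\lambda)=\sup_{0\leq t\leq T}\big|\{f(t)>\lambda\}\big|^{1/2}\leq R/\lambda .
\]
Test the equation for $f$ with $w$. By \eqref{drift}, Young's inequality and
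$R\|w\|_{L^2}\leq R^2\leq\lambda$,
\[
A\frac{d}{dt}\|w\|_{L^2}^2+\|w\|_{H^1}^2
\leq CR^2\|w\|_{L^2}^2+CR\lambda\|w\|_{L^2}\leq CR\lambda\|w\|_{L^2}.
\]
H\"older's inequality gives $\|w\|_{L^2}^2\leq a(\lambda)\|w\|_{L^4}^2$, so
$\|w\|_{L^2}\leq Ca(\lambda)\|w\|_{H^1}$ by \eqref{lady}. It follows that
$\|w\|_{L^2}$ is nonincreasing whenever it exceeds $CR\lambda\,a(\lambda)^2$.
Since $w(0)=0$, Chebyshev's inequality yields
\[
(\mu-\lambda)\,a(\mu)\leq\sup_{0\leq t\leq T}\|w(t)\|_{L^2}
\leq CR\lambda\,a(\lambda)^2\qquad\text{for all }\mu>\lambda .
\]
For the levels $\lambda_i=(2-2^{-i})\lambda_0$ and $a_i=a(\lambda_i)$, this gives
$a_{i+1}\leq C_1R\,2^ia_i^2$, where $C_1\geq1$ depends only on $\chi_1,\chi_2$.
Choose $\lambda_0=\|n_{j,\ini}\|_{L^\infty}+2C_1R^2$. Then $C_1Ra_0\leq\frac12$,
and $a_i\leq2^{-i}a_0$ by induction. Hence $a(2\lambda_0)=0$, which means that
$f\leq2\lambda_0$.
\end{proof}

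This proves Proposition \ref{prop}, and with it Theorems \ref{thmD} and
\ref{thmN}.

\begin{thebibliography}{99}

\bibitem{BCZ} Bedrossian J. and Coti Zelati M. (2017). Enhanced dissipation,
hypoellipticity, and anomalous small noise inviscid limits in shear flows. Arch.
Ration. Mech. Anal., 224, 1161--1204.

\bibitem{BH} Bedrossian J. and He S. (2017). Suppression of blow-up in
Patlak-Keller-Segel via shear flows. SIAM J. Math. Anal., 49, 4722--4766.
Erratum: 50 (2018), 6365--6372.

\bibitem{CCWZ} Chen X., Cui S., Wang W. and Zhang Y. (2026). Blow-up suppression
for the 2D parabolic-parabolic Patlak-Keller-Segel-Navier-Stokes system.
arXiv:2610.41507.

\bibitem{CKRZ} Constantin P., Kiselev A., Ryzhik L. and Zlato\v{s} A. (2008).
Diffusion and mixing in fluid flow. Ann. of Math., 168, 643--674.

\bibitem{CEW} Coti Zelati M., Elgindi T.M. and Widmayer K. (2020). Enhanced
dissipation in the Navier-Stokes equations near the Poiseuille flow. Comm. Math.
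Phys., 378, 987--1010.

\bibitem{CW} Cui S. and Wang W. (2024). Suppression of blow-up in multispecies
Patlak-Keller-Segel-Navier-Stokes system via the Poiseuille flow in a finite
channel. SIAM J. Math. Anal., 56, 7683--7712. Theorem numbers and comparisons
refer to the preprint arXiv:2311.18519.

\bibitem{DL} Ding S. and Lin Z. (2022). Enhanced dissipation and transition
threshold for the 2-D plane Poiseuille flow via resolvent estimate. J.
Differential Equations, 332, 404--439.

\bibitem{EVC} Espejo E., Vilches K. and Conca C. (2013). Sharp condition for
blow-up and global existence in a two species chemotactic Keller-Segel system in
$\mathbb{R}^2$. European J. Appl. Math., 24, 297--313.

\bibitem{HT} He S. and Tadmor E. (2021). Multi-species Patlak-Keller-Segel
system. Indiana Univ. Math. J., 70, 1577--1624.

\bibitem{HKY} Hu Z., Kiselev A. and Yao Y. (2025). Suppression of chemotactic
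singularity by buoyancy. Geom. Funct. Anal., 35, 812--841.

\bibitem{IXZ} Iyer G., Xu X. and Zlato\v{s} A. (2021). Convection-induced
singularity suppression in the Keller-Segel and other non-linear PDEs. Trans.
Amer. Math. Soc., 374, 6039--6058.

\bibitem{KS} Keller E.F. and Segel L.A. (1970). Initiation of slime mold
aggregation viewed as an instability. J. Theoret. Biol., 26, 399--415.

\bibitem{KSa} Kiselev A. and Sarsam N.A. (2026). A Nash stratification inequality
and global regularity for a chemotaxis-fluid system on general 2D domains.
arXiv:2603.11508.

\bibitem{KX} Kiselev A. and Xu X. (2016). Suppression of chemotactic explosion by
mixing. Arch. Ration. Mech. Anal., 222, 1077--1112.

\bibitem{LXX} Li H., Xiang Z. and Xu X. (2023). Suppression of blow-up in
Patlak-Keller-Segel-Navier-Stokes system via the Poiseuille flow.
arXiv:2312.01069.

\bibitem{LM} Lions J.-L. and Magenes E. (1972). Non-Homogeneous Boundary Value
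Problems and Applications, Vol.~I. Springer.

\bibitem{Patlak} Patlak C.S. (1953). Random walk with persistence and external
bias. Bull. Math. Biophys., 15, 311--338.

\bibitem{St} Stampacchia G. (1965). Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus. Ann. Inst.
Fourier, 15, 189--257.

\bibitem{Wang} Wang L. (2026). Blow-up suppression for the
Patlak-Keller-Segel-Navier-Stokes system by Taylor-Couette flow outside a disk.
arXiv:2611.25442.

\bibitem{Wei18} Wei D. (2018). Global well-posedness and blow-up for the 2-D
Patlak-Keller-Segel equation. J. Funct. Anal., 274, 388--401.

\bibitem{Wei21} Wei D. (2021). Diffusion and mixing in fluid flow via the
resolvent estimate. Sci. China Math., 64, 507--518.

\bibitem{ZZZ} Zeng L., Zhang Z. and Zi R. (2021). Suppression of blow-up in
Patlak-Keller-Segel-Navier-Stokes system via the Couette flow. J. Funct. Anal.,
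280, 108967.

\end{thebibliography}
\end{document}
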